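\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\allowdisplaybreaks

\title{A minimal reduction of one-loop tensor integrals\\ near vanishing Gram and Cayley determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We reduce one-loop tensor integrals with any number $n$ of legs and any rank $R$ to scalar integrals, with coefficients that stay finite around an arbitrarily prescribed kinematical point. The reduction has finitely many terms and is exact in the dimension $d$. We also determine the smallest number of $n$-point integrals that such a reduction has to retain. It depends only on $R$ and on the coranks of the Gram and Cayley matrices. If both coranks equal one, two integrals suffice for every rank, and a single one never does. For pentagons and hexagons we obtain formulae in signed minors which divide by neither the Gram nor the Cayley determinant of the diagram, together with convergent series for the retained integrals.
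\end{abstract}

\section{Introduction}

Predictions for multi-particle final states at the LHC require one-loop amplitudes throughout phase space, including its degenerate corners. The building blocks are the tensor integrals
\begin{equation}\label{def}
I_n^{\mu_1\cdots\mu_R}=\int\frac{d^dk}{i\pi^{d/2}}\,
\frac{k^{\mu_1}\cdots k^{\mu_R}}{\prod_{j=1}^n\left[(k-q_j)^2-m_j^2+i0\right]},
\qquad d=4-2\epsilon .
\end{equation}
Their reduction to scalar integrals is governed by the Cayley matrix and the Gram matrix,
\begin{equation}
Y_{jl}=m_j^2+m_l^2-(q_j-q_l)^2\quad(j,l\le n),\qquad
G_{jl}=2(q_j-q_n)\cdot(q_l-q_n)\quad(j,l<n).
\end{equation}
The determinants of these matrices appear in denominators, and they can vanish at points where the integral itself is smooth.

The known reductions differ in what they divide by. The Passarino--Veltman reduction \cite{PV} and its formulation with dimensional shifts \cite{Davydychev,Tarasov,FJT} divide by $\det G$. So do the generating functions for arbitrary $n$ and $R$ of \cite{Hu}.

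A second group of methods divides by $\det Y$ instead \cite{BDK,CGM,DD02,Binoth,DD05}. Diakonidis et al.\ \cite{Diakonidis} carried this out with signed minors, for pentagons with $R\le3$ and hexagons with $R\le4$ in the limit $d\to4$. They left aside the singularities due to subdiagrams. Fleischer and Riemann \cite{FR} reached $R=5$ and also treated small sub-Gram determinants. From \cite{DD05,FR} one knows that a single higher-dimensional integral per diagram removes $1/\det G$, as long as $\det Y\neq0$.

If both determinants are small, neither group applies. Special reductions exist for exactly degenerate kinematics \cite{Devaraj,FJT,Duplancic}. In the vicinity of such points one uses infinite expansions \cite{EGZ,DD05,Collier,Feng} or evaluates parameter integrals numerically \cite{Binoth,Guillet}. The work closest to ours is Section IV of \cite{EGZ} and Section 5 of \cite{DD05}. There, recurrence relations are solved for a low-rank integral and iterated to the desired accuracy. We take from \cite{DD05} the idea of dividing by minors that remain different from zero.

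Here we ask for a finite, exact reduction whose coefficients are regular at a given point, and for the least number $\mu$ of $n$-point integrals that it must keep. We answer this at every point. Let $c$ and $\kappa$ be the coranks of $G$ and $Y$ there, and $h=\min(c,\kappa)$. For the tensor coefficients up to rank $R\geq 1$, reduced to integrals in at most $d+2R$ dimensions, we prove
\begin{equation}\label{main}
\boxed{\;
\mu=\begin{cases}
\dbinom{R+h}{h}-\dbinom{R+h-2}{h}, & c=\kappa\ge1,\\[4mm]
\dbinom{R+h}{h}, & \text{otherwise.}
\end{cases}\;}
\end{equation}
One always has $|c-\kappa|\le1$, and the first cases are:
\begin{center}
\begin{tabular}{c|ccccc}
$(c,\kappa)$ & $(0,0),(0,1),(1,0)$ & $(1,1)$ & $(1,2),(2,1)$ & $(2,2)$ & $(3,3)$\\ \hline
$\mu$ & $1$ & $2$ & $R+1$ & $2R+1$ & $(R+1)^2$
\end{tabular}
\end{center}
The first column is the known situation. To our knowledge, both the reductions attaining \eqref{main} and the lower bounds are new for $h\ge1$.

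The case $(1,1)$ occurs, for example, when two lines of an otherwise generic diagram have equal masses and zero momentum transfer. Near such a point, the 166 pentagon coefficients up to rank five reduce to two pentagon integrals plus subdiagrams. We show that no choice of a single integral can achieve this, however high its dimension and its indices.

Section \ref{sec:rep} fixes the notation and gives \eqref{main} its precise meaning. The reductions are constructed in Section \ref{sec:red} and shown to be minimal in Section \ref{sec:min}. Sections \ref{sec:pent} and \ref{sec:hex} contain explicit formulae for pentagons and hexagons, and Section \ref{sec:disc} a short discussion. The appendices supply the linear algebra and the basic recurrence relation.

\section{Tensor coefficients as scalar integrals in higher dimensions}\label{sec:rep}

Let $Y$ be any real symmetric matrix, $F(x)=\frac12\sum_{j,l}Y_{jl}x_jx_l$, and $\Delta$ the simplex $x_j\ge0$, $\sum_jx_j=1$. We introduce a formal variable $w$ and define, for a polynomial $P$ and $r\ge0$,
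\begin{equation}\label{bracket}
\br{P\,w^r}=(-1)^n\,\Gamma\!\left(n-\tfrac d2-r\right)\int_\Delta dx\;P(x)\,(F-i0)^{d/2+r-n}.
\end{equation}
By linearity this defines $\br Q$ for all polynomials $Q(x_1,\dots,x_n,w)$. We write $\br Q^s$ for the same object for the $(n-1)$-point diagram with line $s$ scratched, with $x_s=0$ in $Q$. For $n=1$ it is zero.

To a monomial $x^\beta w^r$ we assign the \emph{weight} $|\beta|+2r$ and the \emph{level} $|\beta|+r$. Its bracket equals $(-1)^{|\beta|}\prod_j\beta_j!$ times the scalar integral with indices $1+\beta_j$ in $d+2(|\beta|+r)$ dimensions. With an auxiliary vector $z$, Davydychev's representation \cite{Davydychev} reads
\begin{equation}\label{tensor}
z_{\mu_1}\cdots z_{\mu_R}I_n^{\mu_1\cdots\mu_R}
=\sum_{r=0}^{\lfloor R/2\rfloor}\frac{R!}{r!\,(R-2r)!}\Bigl(-\frac{z^2}{4}\Bigr)^{r}
\Bigl\langle\Bigl(\sum_jx_j\,z\cdot q_j\Bigr)^{R-2r}w^r\Bigr\rangle .
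\end{equation}
The tensor coefficients of rank $R$ are thus the brackets of the monomials of weight $R$, and $\br1=I_n$.

Let $C$ be the matrix $Y$ bordered by a row and a column with label $0$, where $C_{00}=0$ and $C_{0j}=C_{j0}=1$. Its determinant is $()_n=-\det G$, and $\binom00_n=\det Y$. For a monomial $Q$ of weight $W$ we abbreviate
\begin{equation}
x_0Q\equiv(d-n+1+W)\,w\,Q .
\end{equation}
The standard recurrence relations \cite{BDK,Tarasov,FJT} then take the form
\begin{equation}\label{master}
\sum_{l=0}^nC_{0l}\br{x_lQ}=\br Q,\qquad
\sum_{l=0}^nC_{jl}\br{x_lQ}=\br{w\,\partial_jQ}-\br Q^j\quad(j=1,\dots,n),
\end{equation}
with $\partial_j=\partial/\partial x_j$. They hold for all $Y$, including degenerate and infrared singular cases; see Appendix \ref{app:rec}.

Now fix a point $Y^*$. A rational function of $d$ and the $Y_{jl}$ is called \emph{regular} if it has a denominator that does not vanish identically in $d$ at $Y=Y^*$. The regular functions form a ring $\cO$, and the value of $\rho\in\cO$ at $Y^*$ is written $\rho^*\in\mathbb C(d)$.

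A \emph{regular reduction of rank $R$} consists of functions $X_1,\dots,X_\mu$ with two properties:
\begin{itemize}
\item[(a)] Every tensor coefficient of rank $\le R$ is, identically in $d$ and $Y$, an $\cO$-linear combination of the $X_\alpha$ and of brackets of proper subdiagrams.
\item[(b)] Every $X_\alpha$ is an $\cO$-linear combination of brackets of level $\le R$.
\end{itemize}
Our main result is that the smallest possible $\mu$ is given by \eqref{main}. If $c\le1$ or $\kappa>c$, this remains true when the bound on the level in (b) is dropped.

\section{Reduction of $n$-point functions}\label{sec:red}

We divide the lines into a subdiagram $A$, called the \emph{pivot}, and a set $B$ of $b$ further lines. The labels $s,u$ refer to $A$ and the label $i$ to $B$. We write $t_i=x_i$ and $\theta=\sum_it_i\partial_i$. The restriction of $Y$ to $A$ is $Y_A$, and that of $C$ to $\{0\}\cup A$ is $C_A$. Only determinants of the pivot will be inverted.

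We reduce all brackets of level $\le R$, which include the tensor coefficients of rank $\le R$. The scratched brackets produced on the way have level $\le R-1$, so the procedure can be iterated.

\subsection{Pivot with non-vanishing Gram determinant}\label{sec:gram}

Let $\det C_A\ne0$ and $H=C_A^{-1}$. The conditions
\begin{equation}\label{xi}
\xi_i=t_i,\qquad(C\xi)_0=1,\qquad(C\xi)_s=0
\end{equation}
determine affine functions $\xi_0(t),\dots,\xi_n(t)$. The point $(\xi_1,\dots,\xi_n)$ is the stationary point of $F$ on the plane $\sum_jx_j=1$ at fixed $t$, and $\xi_0$ is the Lagrange multiplier. We decompose the stationary value into homogeneous parts,
\begin{equation}
f(t)=F(\xi_1,\dots,\xi_n)=f_0+f_1(t)+f_2(t).
\end{equation}
In Appendix \ref{app:minors} we show
\begin{equation}\label{fprop}
\partial_if=(C\xi)_i,\qquad \xi_0=-2f_0-f_1,\qquad
f_0=-\frac{\det Y_A}{2\det C_A},\qquad
()_n=\det C_A\,\det(\partial_i\partial_{i'}f).
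\end{equation}
Multiplying the rows $\{0\}\cup A$ of \eqref{master} by $H$ gives
\begin{equation}\label{G}
\br{x_jQ}=\br{\xi_jQ}+\sum_{u\in A}H_{ju}\bigl(\br{w\,\partial_uQ}-\br Q^u\bigr),
\qquad j\in\{0\}\cup A .
\end{equation}
For $j\in A$ this lowers the degree in the variables of $A$ and does not raise the level. After finitely many steps only monomials $Q(t,w)$ remain. For these, the case $j=0$ reads, with $H_{0s}=\xi_s(0)$,
\begin{equation}\label{W}
(d-n+1+W)\br{wQ}=-\br{(2f_0+f_1)Q}-\sum_{s\in A}\xi_s(0)\br Q^s .
\end{equation}
This removes $w$, again without raising the level. We are left with the $\binom{R+b}{b}$ integrals
\begin{equation}\label{basisG}
\br{t^\beta},\qquad|\beta|\le R .
\end{equation}
The only kinematical denominator is $\det C_A$. For $b=0$ this is the Passarino--Veltman reduction.

\subsection{Pivot with non-vanishing Cayley determinant}\label{sec:cayley}

Let $\det Y_A\neq0$, $Z=Y_A^{-1}$ and $\zeta_u=\sum_sZ_{su}$. The rows $A$ of \eqref{master} give
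\begin{equation}\label{C1}
\br{x_sQ}=\sum_{u\in A}Z_{su}\Bigl(\br{w\,\partial_uQ}-\br Q^u-\br{x_0Q}-\sum_{i\in B}Y_{ui}\br{t_iQ}\Bigr),
\end{equation}
which removes the variables of $A$ as before. For $Q=Q(t,w)$ we insert \eqref{C1} into row $0$ of \eqref{master}:
\begin{equation}\label{C2}
\br Q=-\sum_{u\in A}\zeta_u\bigl(\br Q^u+\br{x_0Q}\bigr)
+\sum_{i\in B}\Bigl(1-\sum_{u\in A}\zeta_uY_{ui}\Bigr)\br{t_iQ}.
\end{equation}
The $n$-point terms on the right are exactly one level above $Q$. We apply \eqref{C2} until level $R$ is reached, and are left with the $\binom{R+b}{b}$ integrals
\begin{equation}\label{basisC}
\br{t^\beta w^{R-|\beta|}},\qquad|\beta|\le R .
\end{equation}
The only denominator is $\det Y_A$. For $b=0$ this is the type of reduction used in \cite{DD05,FR}.

\subsection{Pivot with both determinants non-vanishing}\label{sec:both}

If $\det C_A\ne0$, $\det Y_A\ne0$ and $b\ge1$, the set \eqref{basisG} can be made much smaller. We use the rows $B$ of \eqref{master}, which have played no role so far. Inserting \eqref{G}, together with \eqref{fprop} and $\partial_i\xi_s=-\sum_jH_{sj}C_{ji}$, we find for $Q=Q(t,w)$
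\begin{equation}\label{T}
\br{(w\,\partial_i-\partial_if)\,Q}=\br Q^i+\sum_{s\in A}(\partial_i\xi_s)\br Q^s .
\end{equation}
Let $Q$ be homogeneous of degree $m$ in $t$, and put $k=b+m\ge1$. We replace $Q$ by $t_iQ$ and sum over $i$. Since $\br{t_iQ}^i=0$,
\begin{equation}\label{E}
k\br{wQ}=\br{(f_1+2f_2)Q}+\sum_{s\in A}\br{(\theta\xi_s)Q}^s .
\end{equation}
For $Q=P(t)$, both \eqref{W} and \eqref{E} determine $\br{wP}$. The factor on the left of \eqref{W} is then $k+2\gamma$, where
\begin{equation}
\gamma=\tfrac12(d-n+1-b).
\end{equation}
Eliminating $\br{wP}$, we obtain a recurrence with three terms,
\begin{gather}
\bigl\langle\bigl[kf_0+(k+\gamma)f_1+(k+2\gamma)f_2\bigr]P\bigr\rangle=\cB[P],\label{three}\\
\cB[P]\equiv-\frac12\sum_{s\in A}\bigl\langle(k\,\xi_s+2\gamma\,\theta\xi_s)P\bigr\rangle^s .\nonumber
\end{gather}
As $f_0\ne0$, it expresses degree $m$ through the degrees $m+1$ and $m+2$.

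The recurrence can be solved in closed form. The function
\begin{equation}\label{U}
U(t)=\frac1{f_0}\Bigl(\frac{f(t)}{f_0}\Bigr)^{-\gamma}\int_0^1dv\;v^{k-1}\Bigl(\frac{f(vt)}{f_0}\Bigr)^{\gamma-1}
=\sum_{l\ge0}U_l(t)
\end{equation}
satisfies $f\,(k+\theta)U+\gamma(\theta f)U=1$. Its homogeneous parts $U_l$ of degree $l$ therefore obey
\begin{equation}\label{Urec}
(k+l)f_0U_l+(k+l-1+\gamma)f_1U_{l-1}+(k+l-2+2\gamma)f_2U_{l-2}=\delta_{l0},
\end{equation}
with $U_{-1}=U_{-2}=0$. They are polynomials in $d$, $f_1$, $f_2$ and $1/f_0$. We apply \eqref{three} to $U_lP$, for which $k$ becomes $k+l$, and sum over $0\le l\le R-m-2$. By \eqref{Urec} all intermediate degrees cancel. For $m\le R-2$ the result is
\begin{equation}\label{closed}
\br P=\sum_{l=0}^{R-m-2}\cB[U_lP]+(b+R-1)f_0\br{U_{R-m-1}P}-(d-n+R-1)\br{f_2\,U_{R-m-2}P}.
\end{equation}
The only $n$-point integrals left are
\begin{equation}\label{basisM}
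\br{t^\beta},\qquad|\beta|=R-1,\ R ,
\end{equation}
and their number is $\binom{R+b}{b}-\binom{R+b-2}{b}$.

The only $d$-dependent denominators come from \eqref{W}, and they vanish at $d=4$ only for $W=n-5$. If $R\ge n-3$, that step can be taken with \eqref{E} instead, without exceeding level $R$. The coefficients of this subsection then have no poles in $\epsilon$.

\subsection{A convergent series for the retained integrals}\label{sec:series}

Equation \eqref{closed} also evaluates the integrals \eqref{basisM}. Suppose that, for some $\varrho>1$,
\begin{equation}\label{cond}
f(zt)\ne0\qquad\text{for all }x\in\Delta\text{ and all complex }z\text{ with }|z|\le\varrho .
\end{equation}
Such a $\varrho$ exists, for instance, if $|f_1|+|f_2|<|f_0|$ on $\Delta$. By compactness, \eqref{cond} extends to a complex neighbourhood of $\Delta$, where $U(zt)$ is holomorphic in $z$, $t$ and $d$. Cauchy's estimate shows that $U_l$ is $O(\varrho^{-l})$ near $\Delta$, and so is each of its derivatives with respect to $t$ and $d$.

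Each Laurent coefficient in $\epsilon$ of the map $P\mapsto\br P$ is a distribution of finite order supported in $\Delta$ (Appendix \ref{app:rec}). At each order in $\epsilon$, the last two terms of \eqref{closed} are therefore $O(R\varrho^{-R})$. Letting $R\to\infty$ gives
\begin{equation}\label{series}
\br P=\sum_{l=0}^\infty\cB[U_lP].
\end{equation}
The series converges geometrically and contains only $(n-1)$-point integrals. It is an expansion of the kind used in \cite{EGZ,DD05}, here with an explicit general term, remainder and domain of convergence.

\subsection{The complete reduction}\label{sec:complete}

It remains to choose the pivot at $Y^*$. By Appendix \ref{app:minors}, there is always one with $b=\kappa$ and $\det Y_A\ne0$, and one with $b=c$ and $\det C_A\neq0$. For the latter, the polynomial $f^*$ at $Y^*$ has $f_2^*=0$, and there are exactly three possibilities:
\begin{equation}\label{cases}
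\begin{array}{lll}
\kappa=c+1, & f^*=0: & \text{we use Section \ref{sec:gram} with }b=c;\\[1mm]
\kappa=c, & f_1^*=0,\ f_0^*\ne0: & \text{we use Section \ref{sec:both} with }b=c\ \text{(Section \ref{sec:gram} if }c=0);\\[1mm]
\kappa=c-1, & f_1^*\ne0: & \text{we use Section \ref{sec:cayley} with }b=\kappa .
\end{array}
\end{equation}
In each case the coefficients are regular at $Y^*$, and the number of retained integrals is \eqref{main}. For $\kappa=c\ge1$, condition \eqref{cond} holds in a whole neighbourhood of $Y^*$.

We now treat each scratched diagram in the same way, with its own pivot and with $R-1$ in place of $R$, and continue until level zero or a one-point function is reached. The outcome is a finite, exact reduction of \eqref{tensor} to scalar integrals in which no coefficient is singular at $Y^*$. This holds whichever determinants of the diagram and of its subdiagrams vanish there.

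\section{The minimal number of $n$-point integrals}\label{sec:min}

\subsection{The coefficient of the scalar function}

The reduction of Section \ref{sec:gram} with $b=0$ gives
\begin{equation}\label{pi}
\br Q=\pi(Q)\,I_n+\text{subdiagrams},
\end{equation}
where $\pi(Q)$ is rational and its kinematical denominator is a power of $()_n$.

We first show that $\pi(Q)$ is unique, i.e.\ that $I_n$ is not a combination of brackets of proper subdiagrams with rational coefficients. For $n=1$ this is clear. For $n\geq2$ we use the behaviour at large $d$, a tool familiar from \cite{FJT03}. At $Y_{jl}=2-\delta_{jl}$ one has $F=1-\frac12\sum_jx_j^2$. Hence, for all nearby $Y$, $F$ is positive on $\Delta$ and there are numbers $F_1,F_2$ with
\[
\max_{\partial\Delta}F\le F_1<F_2<\max_\Delta F .
\]
Choose such a $Y$ at which no denominator of the supposed relation vanishes identically in $d$. Divide the relation by $\Gamma(n-d/2)$, so that all $\Gamma$-functions turn into rational functions, and let $d\to+\infty$. The modulus of the term $I_n$ is at least a positive constant times $F_2^{d/2}$. All other terms are bounded by a power of $d$ times $F_1^{d/2}$. This is a contradiction.

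It follows that $\mu\ge1$, which settles $c=0$. It also follows that $\pi$ obeys all relations of Section \ref{sec:red} with the scratched terms omitted.

From now on $c\ge1$, and $A$ is the pivot with $b=c$ and $\det C_A\ne0$. Let $\cM$ be the $\cO$-module generated by the $\pi(t^\beta)$ with $|\beta|\le R$. By Section \ref{sec:gram}, it contains $\pi(Q)$ for every $Q$ of level $\le R$. For any regular reduction, the coefficients $\pi(X_\alpha)$ of $I_n$ in $X_\alpha$ lie in $\cM$ by (b), and they generate $\cM$ by (a). So we need a lower bound on the number of generators of $\cM$.

We may vary $f$ freely. Given any polynomial $f(t)$ of degree $\le2$, define $Y$ by
\begin{equation}\label{slice}
F=F^*+f-f^*\qquad\text{on the plane }\textstyle\sum_jx_j=1 .
\end{equation}
This changes neither $Y_A$ nor the stationary point at fixed $t$. The polynomial associated with $Y$ is therefore $f$, and $Y\to Y^*$ as $f\to f^*$. We write
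\begin{equation}
f=f_0+a\cdot t+\tfrac12\,t\cdot M^{-1}t,\qquad\tau=-Ma,\qquad f(\tau)=f_0+\tfrac12\,a\cdot\tau ,
\end{equation}
with $M$ symmetric and invertible, so that $()_n\ne0$ by \eqref{fprop}.

Equation \eqref{T} becomes $\pi\bigl((t_i-\tau_i)Q\bigr)=\sum_{i'}M_{ii'}\,\pi(w\,\partial_{i'}Q)$. This is Wick's rule for a Gaussian with mean $\tau$ and covariance $wM$. Equation \eqref{W} then gives $(d-n+1+2j)\,\pi(w^{j+1})=-2f(\tau)\,\pi(w^j)$. With $\pi(1)=1$ we obtain, for any polynomial $P(t)$,
\begin{equation}\label{wick}
\pi(P)=\sum_{j\ge0}\frac{\bigl(-f(\tau)\bigr)^j}{j!\,\prod_{l=0}^{j-1}(d-n+1+2l)}\,
\bigl[(\partial\cdot M\partial)^jP\bigr](\tau).
\end{equation}
We need the following consequence.
\begin{itemize}
\item[(L)] For fixed $f_0$ and fixed $a\ne0$, the $\pi(t^\beta)$ are linearly independent over $\mathbb C(d)$ as functions of $M$.
\end{itemize}
To see this, multiply a non-trivial relation by a power of $d$ such that its coefficients have finite limits for $d\to\infty$, not all zero. In this limit $\pi(t^\beta)\to\tau^\beta$. But $\tau=-Ma$ ranges over an open set, on which the monomials are independent.

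\subsection{The three cases}

\paragraph{$\kappa=c+1$.}
Here $f^*=0$. Take $f=\frac\sigma2\sum_i(t_i-\tau_i)^2$ with arbitrary $\tau$, and let $\sigma\to0$. Since $f(\tau)=0$, we have $\pi(t^\beta)=\tau^\beta$. Each $\pi(X_\alpha)$ is an $\cO$-linear combination of such terms, so it tends to a polynomial in $\tau$ over $\mathbb C(d)$. By (a), these $\mu$ polynomials span all monomials of degree $\le R$. Hence
\[
\mu\ge\binom{R+c}{c}.
\]
The level of the $X_\alpha$ did not enter this argument.

\paragraph{$\kappa=c-1$.}
Here $a^*\ne0$. Take $f=f^*+\frac\sigma2\,t\cdot M^{-1}t$. By \eqref{wick}, $\sigma^R\pi(t^\beta)$ tends to zero for $|\beta|<R$ as $\sigma\to0$. For $|\beta|=R$ it tends to the value of $\pi(t^\beta)$ at the parameters $f_0=0$, $a^*$, $M$. Thus $\sigma^R$ times any element of $\cM$ has a limit, which is a function of $M$. The $\mu$ limits belonging to the generators span all these limits over $\mathbb C(d)$. By (L), $\mu$ is at least the number of monomials of degree $R$ in $c$ variables:
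\[
\mu\ge\binom{R+c-1}{c-1}=\binom{R+\kappa}{\kappa}.
\]

\paragraph{$\kappa=c$.}
Here $f^*=f_0^*\neq0$, and $\cM$ is generated by the $\pi(t^\beta)$ with $|\beta|=R-1,R$. We claim that every relation $\sum_\beta\rho_\beta\,\pi(t^\beta)=0$ among these generators, with $\rho_\beta\in\cO$, has all $\rho_\beta^*=0$.

Fix $a\ne0$ and take $f=f_0^*+\sigma\,a\cdot t+\frac{\sigma^2}2\,t\cdot M^{-1}t$. By \eqref{wick}, $\pi(t^\beta)=\sigma^{-|\beta|}\pi_\beta$, where $\pi_\beta$ is the value at $\sigma=1$. Moreover $\rho_\beta=\rho_\beta^*+\sigma\rho_\beta'+O(\sigma^2)$, where $\rho'_\beta$ does not depend on $M$, because $M$ enters $f$ only at order $\sigma^2$. The orders $\sigma^{-R}$ and $\sigma^{1-R}$ of the relation read
\begin{equation}
\sum_{|\beta|=R}\rho^*_\beta\,\pi_\beta=0,\qquad
\sum_{|\beta|=R}\rho'_\beta\,\pi_\beta+\sum_{|\beta|=R-1}\rho^*_\beta\,\pi_\beta=0 ,
\end{equation}
and (L) proves the claim.

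Collect these $N$ generators in a column $e$, and let $e'$ be any column of $\mu$ generators. Then $e=Se'$ and $e'=Te$ with matrices over $\cO$, so that $(1-ST)e=0$. By the claim, $S^*T^*$ is the $N\times N$ unit matrix. Hence $\mu\ge N$. This completes the proof of \eqref{main}.

\subsection{Integrals of arbitrary level}\label{sec:abs}

For $h=0$ and for $\kappa>c$ the above bounds are independent of the level of the $X_\alpha$. Among the cases with $c\le1$ this leaves $c=\kappa=1$, where we must exclude a single integral $X$ of any level.

We write $f=f_0+at+gt^2$. The functions $a,g\in\cO$ vanish at $Y^*$, and by \eqref{slice} their differentials there are independent. Hence $\cO/(g)$ is an integral domain in which $a\neq0$. Let $K$ be the field of rational functions of $d$ and $Y$, and define on $K[t]$
\begin{equation}\label{D}
DP=fP'+\gamma f'P,\qquad
Dt^k=kf_0\,t^{k-1}+(k+\gamma)a\,t^k+(k+2\gamma)g\,t^{k+1}.
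\end{equation}
We have $\pi(Dt^k)=0$, by \eqref{three} for $k\ge1$ and by \eqref{T} for $k=0$. Since $D$ raises the degree by exactly one, it is injective and $K[t]=K\oplus DK[t]$. The kernel of $\pi$ on $K[t]$ is therefore $DK[t]$.

Next, $DP\in\cO[t]$ implies $P\in\cO[t]$. Indeed, solving for $P$ from the highest degree downwards shows that $g^NP\in\cO[t]$ for some $N$. If the least such $N\geq0$ were positive, $g^NP$ would give a non-zero polynomial over $\cO/(g)$ annihilated by $D$. This is impossible, because modulo $g$ the operator $D$ multiplies the leading coefficient of a polynomial of degree $k$ by $(k+\gamma)a$.

Suppose now that $X$ suffices. By Section \ref{sec:gram}, $\pi(X)=\pi(P)$ for some $P\in\cO[t]$. By (a), $\pi(1)=\rho_0\pi(P)$ and $\pi(t)=\rho_1\pi(P)$ with $\rho_0,\rho_1\in\cO$. Thus
\begin{equation}
1-\rho_0P=DP_0,\qquad t-\rho_1P=DP_1,\qquad P_0,P_1\in\cO[t].
\end{equation}
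From $\pi(a+2gt)=0$ and $\pi(P)\neq0$ we get $a\rho_0+2g\rho_1=0$. It follows that
\begin{equation}
D(aP_0+2gP_1)=a+2gt=D(1/\gamma),
\end{equation}
and so $aP_0+2gP_1=1/\gamma$. The left side vanishes at $Y^*$ and the right side does not. Two integrals are therefore necessary.

\section{Pentagons}\label{sec:pent}

We now spell out Section \ref{sec:both} for $B=\{i\}$. In signed minors (Appendix \ref{app:minors}), the determinants of the pivot are $\binom ii_n$ and $\binom{0i}{0i}_n$, and
\begin{equation}\label{minors}
\binom ii_n\xi_j=\binom{0i}{ji}_n+\binom ij_nt,\qquad
-2\binom ii_nf=\binom{0i}{0i}_n+2\binom0i_nt-()_n\,t^2 .
\end{equation}
Let $J_k=\br{x_i^k}$ and $J_k^s=\br{x_i^k}^s$. Up to the factor $(-1)^kk!$, $J_k$ is the scalar integral in $d+2k$ dimensions with index $k+1$ on line $i$. For any $n$ and $k\ge1$, \eqref{three} becomes
\begin{gather}
k\binom{0i}{0i}_nJ_{k-1}+(2k+d-n)\binom0i_nJ_k-(k+d-n)\,()_n\,J_{k+1}=K_k,\label{Jrec}\\
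K_k\equiv\sum_{s\ne i}\left[k\binom{0i}{si}_nJ^s_{k-1}+(k+d-n)\binom is_nJ_k^s\right].\nonumber
\end{gather}
Equation \eqref{T} with $Q=x_i^k$, $k\ge0$, gives
\begin{equation}\label{wrec}
k\binom ii_n\br{w\,x_i^{k-1}}=()_n\,J_{k+1}-\binom0i_nJ_k+\sum_{s=1}^n\binom is_nJ_k^s ,
\end{equation}
and \eqref{G} reads
\begin{equation}\label{xrec}
\binom ii_n\br{x_jQ}=\binom{0i}{ji}_n\br Q+\binom ij_n\br{x_iQ}
+\sum_{s\ne i}\binom{ji}{si}_n\bigl(\br{w\,\partial_sQ}-\br Q^s\bigr).
\end{equation}

\subsection{Rank $R\le3$}

For the pentagons considered in \cite{Diakonidis}, the retained integrals are $J_2$ and $J_3$. The lower ones follow from
\begin{align}
2\binom{0i}{0i}_5J_1&=K_2-(d-1)\binom0i_5J_2+(d-3)\,()_5\,J_3,\\
\binom{0i}{0i}_5I_5&=K_1-(d-3)\binom0i_5J_1+(d-4)\,()_5\,J_2.\label{E0}
\end{align}
Then \eqref{wrec} with $k=1,2$ gives $\br w$ and $\br{wx_i}$, and \eqref{xrec} gives all remaining coefficients. Neither $()_5$ nor $\binom00_5$ occurs in a denominator.

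As a check, take an infrared finite pentagon at $d=4$ with $\binom00_5\ne0$. According to \cite{Melrose,Diakonidis},
\[
\binom00_5I_5=\sum_s\binom0s_5I_4^s,\qquad\binom00_5J_1=-\sum_s\binom{0i}{0s}_5I_4^s .
\]
Inserting this into \eqref{E0} and comparing the coefficients of $I_4^s$ gives
\begin{equation}
\binom{0i}{0i}_5\binom0s_5-\binom0i_5\binom{0i}{0s}_5=\binom00_5\binom{0i}{si}_5 .
\end{equation}
This identity follows from \eqref{jacobi} after multiplication by $()_5$.

\subsection{Arbitrary rank}

For any $R\ge2$, equations \eqref{W} and \eqref{Jrec}--\eqref{xrec} reduce all coefficients to $J_{R-1}$, $J_R$ and boxes, without poles in $\epsilon$. The series \eqref{series} for these two integrals converges whenever all zeros of the polynomial $f$ in \eqref{minors} lie outside the closed unit disc.

The second pentagon integral need not enlarge the total basis. Suppose that the Gram determinants of all 30 proper subdiagrams are non-zero at $Y^*$, so that these reduce to their scalar functions in $d$ dimensions. The $K_k$ do not contain the box $I_4^i$. Equation \eqref{wrec} with $k=0$,
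\begin{equation}
\binom ii_5I_4^i=\binom0i_5J_0-()_5\,J_1-\sum_{s\ne i}\binom is_5I_4^s ,
\end{equation}
therefore eliminates this box with regular coefficients. One is left with $2+29=31$ functions, as many as in the usual $d$-dimensional scalar basis at a generic point.

\section{Hexagons}\label{sec:hex}

For four-dimensional external momenta $()_6$ vanishes identically, and \eqref{jacobi} gives
\begin{equation}
\binom00_6\binom jj_6=\binom0j_6^2,\qquad j=1,\dots,6 .
\end{equation}
The hexagon formulae of \cite{FJT,Diakonidis} divide by $\binom00_6$ or by one of the $\binom0j_6$. All these choices fail together when $\binom00_6=0$.

At such a point with $c=\kappa=1$, there is a line $i$ with $\binom ii_6\ne0$ and $\binom{0i}{0i}_6\neq0$. The recurrence \eqref{Jrec} now has only two terms on its left side, and its solution is
\begin{equation}\label{hex}
J_m=\frac1{\binom{0i}{0i}_6}\sum_{k=m+1}^R\frac{K_k}{k}\prod_{l=m+1}^{k-1}y_l
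+J_R\prod_{l=m+1}^Ry_l,\qquad
y_l=-\frac{2l+d-6}{l}\,\frac{\binom0i_6}{\binom{0i}{0i}_6}.
\end{equation}
Together with \eqref{W} and \eqref{xrec}, this reduces all coefficients of rank $\le R$ to $J_R$ and to pentagons of level $\le R$. There is no conflict with Section \ref{sec:abs}, since \eqref{hex} holds only on the hypersurface $()_6=0$. The series \eqref{series} for $J_R$ converges if
\begin{equation}
4\left|\binom00_6\binom ii_6\right|<\binom{0i}{0i}_6^2 .
\end{equation}

If the Gram matrix drops to rank three, all pentagon Gram determinants $\binom jj_6$ vanish as well, and $c=2$. Section \ref{sec:complete} then gives a regular reduction with $R+1$ hexagon integrals for $\kappa=1$, and with $2R+1$ for $\kappa=2$.

\section{Discussion}\label{sec:disc}

Every kinematical point has a neighbourhood in which one-loop tensor integrals of any rank admit a finite, exact reduction without singular coefficients. The pivot enters only through the non-vanishing of one or two minors, so finitely many choices cover all kinematics. The number of integrals to be kept is given by \eqref{main}. It is bounded in $R$ exactly when $c\le1$ and $\kappa\le1$.

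The reductions may be specialized to any real kinematics, including massless lines. The lower bounds have a narrower scope. They concern identities for the tensor coefficients which are exact in $d$ and valid for unconstrained $Y$, and they count the integrals of one diagram modulo its subdiagrams. Fewer integrals can suffice on special families, as \eqref{hex} shows, or when terms of order $\epsilon$ are dropped. For $c\ge2$ and $\kappa\le c$ we have not excluded that integrals in more than $d+2R$ dimensions lower the count.

Our results are analytical. We have not made a numerical implementation, and the best choice of pivot in floating-point arithmetic remains to be studied.

\appendix

\section{Coranks, pivots and signed minors}\label{app:minors}

\paragraph{Existence of pivots.}
If $\sum_jv_j=\sum_jv_j'=0$, then $v\cdot Yv'=2\bigl(\sum_jv_jq_j\bigr)\cdot\bigl(\sum_jv'_jq_j\bigr)$. So $G$ represents the form $Y$ on vectors with zero sum. A vector $(v_0,v)$ lies in $\ker C$ exactly if $\sum_jv_j=0$ and $Yv=-v_0(1,\dots,1)$. Hence $v_0$ is determined by $v$, and $\dim\ker C=c$.

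Let $N$ be any symmetric matrix. Choose a set $B$ of coordinates such that restriction to $B$ maps $\ker N$ bijectively onto $\mathbb R^B$. Then the principal submatrix with $B$ removed is non-singular. Indeed, let $v$ vanish on $B$ and let $Nv$ vanish outside $B$. Since $Nv$ is orthogonal to $\ker N$, it is zero. So $v\in\ker N$, and $v=0$ because it vanishes on $B$.

For $N=Y$ this gives a pivot with $b=\kappa$ and $\det Y_A\ne0$. For $N=C$ the set $B$ can be chosen among the lines, because $v$ determines $v_0$. This gives a pivot with $b=c$ and $\det C_A\ne0$.

\paragraph{Proof of \eqref{fprop}.}
By \eqref{xi} we have $\sum_{j\ge1}\xi_j=1$, $(Y\xi)_s=-\xi_0$ and $(Y\xi)_i=(C\xi)_i-\xi_0$. Therefore
\[
\partial_if=\sum_{j\ge1}(\partial_i\xi_j)(Y\xi)_j=(C\xi)_i,\qquad
2f=\sum_{j\geq1}\xi_j(Y\xi)_j=-\xi_0+\theta f .
\]
The second equation gives $\xi_0=-2f_0-f_1$. At $t=0$ it yields $-2f_0=H_{00}=\det Y_A/\det C_A$. Finally, $\partial_{i'}(C\xi)_i$ is the Schur complement of $C_A$ in $C$, which gives the formula for $()_n$.

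\paragraph{Proof of \eqref{cases}.}
At $Y^*$, with $b=c$, the matrices $C$ and $C_A$ have the same rank. The Schur complement vanishes, so $f_2^*=0$. The $c$ vectors $\partial_i\xi$ then form a basis of $\ker C$, and their components with label $0$ are $-\partial_if_1^*$.

If $f_1^*\ne0$, some vector of $\ker C$ has $v_0\ne0$. Then $(1,\dots,1)$ lies in the image of $Y$, and every null vector of $Y$ has zero sum. So $\ker Y$ is the subspace $v_0=0$ of $\ker C$, and $\kappa=c-1$.

If $f_1^*=0$, the $\partial_i\xi$ are null vectors of $Y$. Together with the coordinate vectors of $A$ they form a basis of $\mathbb R^n$, so $\kappa=c+\dim\ker Y_A$. A null vector of $Y_A$ with zero sum would give a null vector of $C_A$, hence $\dim\ker Y_A\le1$. By \eqref{fprop}, this dimension is one exactly if $f_0^*=0$.

\paragraph{Signed minors.}
We use the notation of Melrose \cite{Melrose}. The symbol $\binom jl_n$ is the cofactor of $C_{jl}$. The minors of second order are the polynomials fixed by Jacobi's identity
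\begin{equation}\label{jacobi}
\binom{jj'}{l\,l'}_n()_n=\binom jl_n\binom{j'}{l'}_n-\binom j{l'}_n\binom{j'}l_n .
\end{equation}
For $B=\{i\}$, the formula for the inverse of a principal submatrix gives $H_{jl}=\binom{ji}{li}_n/\binom ii_n$, and hence $\xi_j(0)=H_{j0}$. The identity $\sum_lC_{jl}\binom il_n=\delta_{ij}\,()_n$ gives $\partial_t\xi_j=\binom ij_n/\binom ii_n$. Together with \eqref{fprop}, this proves \eqref{minors}.

\section{The basic recurrence relation}\label{app:rec}

We use the following theorem of Atiyah \cite{Atiyah}. Let $\phi\ge0$ be a polynomial, not identically zero, and let $\chi$ be the characteristic function of a set defined by finitely many polynomial inequalities. Then $\chi\phi^\lambda$ continues from $\operatorname{Re}\lambda>0$ to a distribution that is meromorphic in $\lambda\in\mathbb C$.

We apply this to $\phi=F^2$ on the two sets $\Delta\cap\{\pm F\ge0\}$. It shows that \eqref{bracket} is a meromorphic family of distributions supported in $\Delta$. If $F$ vanishes identically, the brackets are zero. It is thus enough to prove \eqref{master} for large $\operatorname{Re}d$, where the integrands are continuously differentiable.

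For a constant vector $v$ with $\sum_jv_j=0$, Stokes' theorem reads
\[
\int_\Delta v\cdot\partial\,\Phi=-\sum_jv_j\int_{\Delta\cap\{x_j=0\}}\Phi .
\]
We take $\Phi=P\,(F-i0)^{d/2+r-n+1}$ and multiply by $(-1)^n\Gamma(n-1-d/2-r)$. For $Q=Pw^r$ this shows that
\begin{equation}
\Lambda[Q]=\bigl\langle\bigl(w\,\partial_j-(Yx)_j\bigr)Q\bigr\rangle-\br Q^j
\end{equation}
does not depend on $j$.

Let $P$ be homogeneous of degree $m$. We compute $\Lambda[(\sum_lx_l)Q]$ in two ways. Using $\sum_lx_l=1$ after differentiation, it equals $\Lambda[Q]+\br{wQ}$. Alternatively, we evaluate each $\Lambda[x_lQ]$ with $j=l$, so that the scratched term vanishes. Summing over $l$ gives $(n+m)\br{wQ}-2\br{FQ}$. By \eqref{bracket}, $\br{FQ}=(n-1-d/2-r)\br{wQ}$. Hence
\begin{equation}
\Lambda[Q]=(d-n+1+m+2r)\br{wQ}=\br{x_0Q},
\end{equation}
which is the second relation in \eqref{master}. The first one states that $\sum_lx_l=1$.

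\begin{thebibliography}{99}
\bibitem{PV} G.~Passarino and M.~Veltman, Nucl.\ Phys.\ B160 (1979) 151.
\bibitem{Davydychev} A.~I.~Davydychev, Phys.\ Lett.\ B263 (1991) 107.
\bibitem{Tarasov} O.~V.~Tarasov, Phys.\ Rev.\ D54 (1996) 6479.
\bibitem{FJT} J.~Fleischer, F.~Jegerlehner and O.~V.~Tarasov, Nucl.\ Phys.\ B566 (2000) 423.
\bibitem{Hu} C.~Hu, T.~Li, J.~Shen and Y.~Xu, \emph{An explicit expression of generating function for one-loop tensor reduction}, arXiv:2308.13336.
\bibitem{BDK} Z.~Bern, L.~Dixon and D.~A.~Kosower, Phys.\ Lett.\ B302 (1993) 299; Nucl.\ Phys.\ B412 (1994) 751.
\bibitem{CGM} J.~M.~Campbell, E.~W.~N.~Glover and D.~J.~Miller, \emph{One-loop tensor integrals in dimensional regularisation}, hep-ph/9612413.
\bibitem{DD02} A.~Denner and S.~Dittmaier, Nucl.\ Phys.\ B658 (2003) 175.
\bibitem{Binoth} T.~Binoth, J.-Ph.~Guillet, G.~Heinrich, E.~Pilon and C.~Schubert, \emph{An algebraic/numerical formalism for one-loop multi-leg amplitudes}, hep-ph/0504267.
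\bibitem{DD05} A.~Denner and S.~Dittmaier, \emph{Reduction schemes for one-loop tensor integrals}, hep-ph/0509141.
\bibitem{Diakonidis} Th.~Diakonidis, J.~Fleischer, J.~Gluza, K.~Kajda, T.~Riemann and J.~B.~Tausk, \emph{A complete reduction of one-loop tensor 5- and 6-point integrals}, arXiv:0812.2134.
\bibitem{FR} J.~Fleischer and T.~Riemann, \emph{A complete algebraic reduction of one-loop tensor Feynman integrals}, arXiv:1009.4436.
\bibitem{Devaraj} G.~Devaraj and R.~G.~Stuart, \emph{Reduction of one-loop tensor form-factors to scalar integrals: a general scheme}, hep-ph/9704308.
\bibitem{Duplancic} G.~Duplan\v ci\'c and B.~Ni\v zi\'c, Eur.\ Phys.\ J.\ C35 (2004) 105.
\bibitem{EGZ} R.~K.~Ellis, W.~T.~Giele and G.~Zanderighi, \emph{Semi-numerical evaluation of one-loop corrections}, hep-ph/0508308.
\bibitem{Collier} A.~Denner, S.~Dittmaier and L.~Hofer, \emph{Collier: a fortran-based complex one-loop library in extended regularizations}, arXiv:1604.06792.
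\bibitem{Feng} B.~Feng, C.~Hu, T.~Li and Y.~Song, \emph{Reduction with degenerate Gram matrix for one-loop integrals}, arXiv:2205.03000.
\bibitem{Guillet} J.-Ph.~Guillet, E.~Pilon, M.~Rodgers and M.~S.~Zidi, JHEP 11 (2013) 154.
\bibitem{FJT03} J.~Fleischer, F.~Jegerlehner and O.~V.~Tarasov, Nucl.\ Phys.\ B672 (2003) 303.
\bibitem{Melrose} D.~B.~Melrose, Nuovo Cim.\ 40 (1965) 181.
\bibitem{Atiyah} M.~F.~Atiyah, \emph{Resolution of singularities and division of distributions}, Comm.\ Pure Appl.\ Math.\ 23 (1970) 145.
\end{thebibliography}

\end{document}
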